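\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\bG}{\mathbf{G}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\bf MEMBRANE GIANT MAGNONS ON $AdS_4\times S^7$:\\
ENERGY BOUND AND EXACT SOLUTIONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study classical M2-branes on $AdS_4\times S^7$ whose edges move with the speed of light on a great three-sphere. We prove that all of them obey a magnon type energy bound, in which $\sin(p/2)$ is replaced by its integral along the edges. The dyonic membranes saturating the bound are exactly the lifts of special Lagrangian surfaces in the unit ball of $\mathbb{C}^2$. We find in closed form all of those ending on a pair of parallel great circles, as well as a neutral family depending on an arbitrary function. In the appendix, we prove that every admissible curve close to a great circle is the edge of a magnon of any charge.
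\end{abstract}

{\bf Keywords:} M-theory, AdS-CFT correspondence, giant magnons, calibrations.

\section{Introduction}

Much of the evidence for the AdS/CFT correspondence beyond supergravity comes from states with large quantum numbers. For such states the string is semiclassical \cite{GKP}, while the planar gauge theory is described by a spin chain \cite{MZ}. Hofman and Maldacena \cite{HM} identified the magnon of this chain with a string whose ends run along an equator with the speed of light. Bound states of $Q$ magnons were treated in \cite{Dorey}, and their energy is
\begin{equation}
E-J=\sqrt{Q^2+\frac{\lambda}{\pi^2}\sin^2\frac p2}.
\end{equation}
Behind this formula stands a central charge \cite{Beisert,HM}, which depends only on the positions of the ends and bounds $E-J$ from below.

An M2-brane counterpart was proposed by Bozhilov and Rashkov \cite{BR}. For a rotating membrane on $AdS_4\times S^7$, with one angle of the sphere held at $\theta_0$, they obtained
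\begin{equation}\label{BRrel}
E-\frac{J_2}{2\cos\theta_0}=\frac12\sqrt{J_1^2+(2\pi T\Lambda)^2\sin^2\theta_0},
\end{equation}
where $T$ is the tension in units of the sphere radius and $\Lambda$ is a winding number. They conjectured that relations of this kind are a general feature of the membrane spectrum. Further embeddings, mostly based on the Neumann--Rosochatius system, were studied in \cite{follow,AB,AB2}. Another source of examples is the ABJM duality \cite{ABJM}, because the string magnons on $\mathbb{R}\times CP^3$ \cite{GGY,GHO,AAS,HoM} lift to membranes wrapped on the Hopf circle; see also \cite{BT}. Supersymmetric membranes with null worldvolume, and the energy bound without central charge, were discussed in \cite{LLR}.

To our knowledge, all membrane magnons found so far have a circle symmetry, which reduces the problem to that of a string. Moreover, as we explain in Section 4, the configurations of \cite{BR} and \cite{AB} do not satisfy the equation of motion for the coordinate that is held fixed.

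In this paper we treat the problem without any ansatz. The ends of the string are replaced by closed curves of arbitrary shape, and the magnon momentum becomes a function $p(\ell)$ of the arc length on these curves. We show that every membrane with such edges satisfies
\begin{equation}\label{main}
E-\frac{J_1+J_2}{2}\;\ge\;\frac12\sqrt{(J_3+J_4)^2+\frac{T^2}{4}\left(\oint d\ell\,\sin\frac{p(\ell)}2\right)^2}.
\end{equation}
The membrane may have any topology and any time dependence, and it may extend into $AdS_4$. In Section 2 we prove (\ref{main}), find the conditions for equality, and show that they imply all the equations of motion. In Section 3 we give three families for which equality holds, two of which depend on an arbitrary function. In this sense the conjecture of \cite{BR} is correct: the magnon relation is the exact ground state energy for an infinite-dimensional set of boundary conditions. Section 4 compares the results with earlier ones, and the Appendix contains the existence proof for the third family.

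\section{Magnon bound from M-theory}

Our guide is the observation of \cite{HM} that the string magnon projects to a straight chord of a disc, whose length is the energy. We will find a two-form that plays the same role for membranes, using the method of calibrations \cite{HL,GPT}. The background is
\begin{align}
ds^2&=L^2\left[-\cosh^2\rho\,d\tau^2+\tfrac14\left(d\rho^2+\sinh^2\rho\,d\Omega_2^2\right)+|dz|^2+|dy|^2\right],\nonumber\\
c_{(3)}&=L^3\,d\tau\wedge C,\qquad C=\tfrac14\sinh^3\rho\;\mathrm{vol}_{S^2},
\end{align}
where $z=(z_1,z_2)$, $y=(z_3,z_4)$ and $|z|^2+|y|^2=1$. The global AdS time is $2\tau$, so translations of $\tau$ are generated by $2E$. The charge $J_a$ rotates the phase of $z_a$, and $T=T_2L^3$. We use the notation
\begin{equation}
Y=|y|^2,\qquad A=\Im(\bar z\cdot dz),\qquad B=\Im(\bar y\cdot dy),\qquad \beta=z_1dz_2-z_2dz_1 .
\end{equation}

At a given time the membrane is an oriented immersed surface $\Sigma$. Let $\bG$ be the determinant of its metric and $v$ its normal velocity, both in units $L=1$. In the gauge $\xi^0=\tau$, the action and the momentum and energy densities are
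\begin{gather}
S=-T\int d^3\xi\left[\sqrt{\bG(\cosh^2\rho-v^2)}-C_{12}\right],\label{action}\\
P=\frac{T\sqrt{\bG}\,v}{\sqrt{\cosh^2\rho-v^2}},\qquad
\mathcal E=\frac{T\sqrt{\bG}\cosh^2\rho}{\sqrt{\cosh^2\rho-v^2}}-TC_{12},\nonumber
\end{gather}
where the subscript $12$ denotes the pull-back of a two-form to $\Sigma$. With the Killing vectors $V_z=(iz,0)$ and $V_y=(0,iy)$, we set
\begin{equation}
H\equiv 2E-J_1-J_2=\int d^2\xi\,(\mathcal E-P\cdot V_z),\qquad Q\equiv J_3+J_4=\int d^2\xi\,P\cdot V_y .
\end{equation}
As for strings, $E$ and $J_1+J_2$ may be infinite, and $H$ is defined by the integral shown.

The vector $\p_\tau+V_z$ is null precisely on the three-sphere $\rho=0$, $y=0$, which takes the place of the equator. We consider connected membranes, smooth and timelike in the interior, whose edges are closed curves on this sphere moving as $z\to e^{i\tau}z$. This motion must be transverse to the edge, so $A=0$ along it. Such curves are called Legendrian. Near an edge we ask only that $\Sigma$ be swept out by closed curves that converge to it uniformly with bounded derivative. Stokes' theorem then applies to
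\begin{equation}
\Omega=dW_1\wedge dW_2=\tfrac12\,d(\cosh\rho\;\beta),\qquad W_a=\sqrt{\cosh\rho}\;z_a,
\end{equation}
and gives a quantity that depends on the edges alone,
\begin{equation}
Z=\int_\Sigma\Omega=\frac12\oint_{\p\Sigma}\beta .
\end{equation}
On the three-sphere $|dz|^2=A^2+|\beta|^2$. Hence on the edges we can define the local momentum $p(\ell)$ by
\begin{equation}\label{plocal}
\beta=i\,e^{i\arg Z}e^{-ip(\ell)/2}\,d\ell,\qquad\text{so that}\qquad |Z|=\frac12\oint d\ell\,\sin\frac{p(\ell)}2 .
\end{equation}
Both $|Z|$ and $p(\ell)$ are independent of time.

\paragraph{The bound.}
Take $c=\cos\nu$ and $s=\sin\nu$ with $0<\nu<\pi$. Let $V=V_z+cV_y$, and let $V^\perp$ be its component normal to $\Sigma$. For vectors with $v^2<a^2$ and $u^2\le a^2$ one has
\[
(a^2-v\cdot u)^2-(a^2-v^2)(a^2-u^2)=a^2|v-u|^2-|v\wedge(u-v)|^2\ge(a^2-v^2)|v-u|^2 .
\]
Putting $a=\cosh\rho$ and $u=V^\perp$, we obtain
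\begin{equation}\label{step1}
\mathcal E-P\cdot V\ge T\mathcal R,\qquad \mathcal R\equiv\sqrt{\bG\left(\cosh^2\rho-|V^\perp|^2\right)}-C_{12},
\end{equation}
with equality if and only if $v=V^\perp$.

Our next task is to show that
\begin{equation}\label{step2}
\mathcal R\ge s\,|\Omega_{12}| .
\end{equation}
Both sides are continuous functions of a point and two tangent vectors, so it is enough to consider $\rho>0$. Introduce
\begin{gather}
\mathcal N=\cosh^2\rho-|V|^2=\sinh^2\rho+s^2Y,\nonumber\\
h=\tfrac14d\rho^2+|dz|^2+|dy|^2+\frac{(A+cB)^2}{\mathcal N},\qquad h'=\tfrac14\sinh^2\rho\,d\Omega_2^2 .
\end{gather}
The one-form dual to $V$ is $A+cB$. Therefore the expression under the root in (\ref{step1}) equals $\mathcal N\det(h_{ij}+h'_{ij})$. Minkowski's inequality for non-negative $2\times2$ matrices gives
\begin{equation}\label{mink}
\sqrt{\det(h_{ij}+h'_{ij})}\ge\sqrt{\det h_{ij}}+\sqrt{\det h'_{ij}} .
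\end{equation}
Since $\mathcal N\ge\sinh^2\rho$, we have $(\mathcal N\det h'_{ij})^{1/2}\ge|C_{12}|$. This takes care of the three-form.

To estimate the other term, let $g$ denote the first three terms of $h$. Then $h^{-1}=g^{-1}-V\otimes V/\cosh^2\rho$, where
\[
g^{-1}(dz_a,dz_b)=-z_az_b,\qquad g^{-1}(dz_a,d\bar z_b)=2\delta_{ab}-z_a\bar z_b,\qquad g^{-1}(d\rho,d\rho)=4 .
\]
Using $dW_a=\sqrt{\cosh\rho}\,(dz_a+\frac12z_a\tanh\rho\,d\rho)$ and $V(z_a)=iz_a$, one finds
\begin{equation}
h^{-1}(dW_a,dW_b)=0,\qquad h^{-1}(dW_a,d\bar W_b)=2\cosh\rho\left(\delta_{ab}-\frac{z_a\bar z_b}{\cosh^2\rho}\right).
\end{equation}
These are the components of the inverse of the Hermitian metric
\begin{equation}
h_0=\frac1{\cosh\rho}\left(|dW|^2+\frac{|\bar z\cdot dW|^2}{\sinh^2\rho+Y}\right),
\end{equation}
whose complex determinant is $1/(\sinh^2\rho+Y)$. Thus $dW$ maps the $h$-orthogonal complement of its kernel isometrically onto $(\mathbb{C}^2,h_0)$, and so $h\ge h_0$. Let $\mathsf h_{ij}$ be the Hermitian Gram matrix of $\p_1W$ and $\p_2W$ with respect to $h_0$. Then
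\begin{equation}\label{gram}
\det h_{ij}\ge\det(\Re\mathsf h_{ij})=\det\mathsf h_{ij}+(\Im\mathsf h_{12})^2=\frac{|\Omega_{12}|^2}{\sinh^2\rho+Y}+(\Im\mathsf h_{12})^2 .
\end{equation}
Finally,
\begin{equation}\label{last}
\mathcal N\ge s^2(\sinh^2\rho+Y),
\end{equation}
so $\mathcal N\det h_{ij}\ge s^2|\Omega_{12}|^2$, and (\ref{step2}) follows.

Combining (\ref{step1}) and (\ref{step2}), we have at every point and for every $\nu$
\begin{equation}\label{local}
\mathcal E-P\cdot V_z\ge\cos\nu\;P\cdot V_y+T\sin\nu\;|\Omega_{12}| .
\end{equation}
In particular, the density of $H$ is non-negative, and $Q$ converges whenever $H$ does. Integrating and maximizing over $\nu$, we arrive at
\begin{equation}\label{bound}
H\ge\sqrt{Q^2+T^2|Z|^2},
\end{equation}
which is (\ref{main}).

\paragraph{Conditions for equality.}
By a giant magnon we mean a membrane with $Z\ne0$ and conserved $H$ and $Q$ that saturates (\ref{bound}). For it, all the inequalities above are equalities when $c=Q/H$ and $s=T|Z|/H$. Hence $v=V^\perp$, so the motion is rigid:
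\begin{equation}\label{rigid}
z\to e^{i\tau}z,\qquad y\to e^{ic\tau}y .
\end{equation}
After a constant phase rotation of $z$ we may assume $Z>0$ at $\tau=0$. The remaining condition is then $\mathcal R=s\,\Omega_{12}$.

Suppose first that $Q\ne0$, so that $s<1$. At a point with $\rho>0$ the inequality (\ref{last}) is strict, which forces $\det h_{ij}=0$. Equality in (\ref{mink}) then requires $h_{ij}=0$, and in particular $d\rho=0$. Thus $\rho$ is locally constant wherever it is positive. As it vanishes on the edges, it vanishes identically. For $Q=0$ we restrict attention to membranes with $\rho=0$.

With $\rho=0$, the worldvolume is timelike if and only if $\mathcal R>0$. At a point where $y=0$, we have $\Omega=iA\wedge\beta$ and
\begin{equation}\label{onsphere}
\mathcal R^2=|\Omega_{12}|^2+|(A\wedge dy)_{12}|^2 .
\end{equation}
Such a point cannot occur in the interior if $s<1$. If $s=1$ and $y\equiv0$, the only condition left is
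\begin{equation}\label{BPS0}
\Omega_{12}>0 .
\end{equation}
Where $y\ne0$, we complete the squares, using $|dy|^2=(\frac14dY^2+B^2+|z_3dz_4-z_4dz_3|^2)/Y$:
\begin{equation}
h=h_0+\frac{(B+cA)^2}{s^2Y}+\frac{|z_3dz_4-z_4dz_3|^2}{Y},\qquad \Im\mathsf h_{12}=\frac Y2\left[d\!\left(\frac AY\right)\right]_{12}.
\end{equation}
Since $\Omega_{12}\neq0$, the form $h_0$ is positive definite on $\Sigma$. By (\ref{gram}), equality holds if and only if the two squares and $\Im\mathsf h_{12}$ vanish. This means that on $\Sigma$
\begin{gather}
d\left(\frac{A}{1-|z|^2}\right)=0,\qquad \Im(dz_1\wedge dz_2)=0,\qquad \Re(dz_1\wedge dz_2)>0,\label{SL}\\
y=\sqrt{1-|z|^2}\;e^{i\chi}\,e,\qquad d\chi=-\frac{cA}{1-|z|^2},\label{lift}
\end{gather}
where $e\in\mathbb{C}^2$ is a constant unit vector.

The two-form in the first equation of (\ref{SL}) is the Bergman K\"ahler form of the ball $|z|<1$. So (\ref{SL}) says that the projection of $\Sigma$ to the ball is special Lagrangian with respect to this form and $dz_1\wedge dz_2$. These equations do not contain $c$, and the first of them is the integrability condition for (\ref{lift}). We conclude that \emph{the giant magnons with $Q\ne0$ are exactly the special Lagrangian surfaces (\ref{SL}) with Legendrian edges, lifted by (\ref{lift}) and rotated by (\ref{rigid})}. The lift exists when the periods of $cA/Y$ lie in $2\pi\mathbb Z$.

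It remains to check the converse, namely that these configurations are solutions with the stated charges. For a rigid motion (\ref{rigid}) the Lagrangian density is $-T\mathcal R$. By (\ref{step2}), the integral of $\mathcal R$ over any region is at least that of $s\Re\Omega$, and the latter does not change under deformations supported inside the region. Thus a surface obeying (\ref{BPS0}), or (\ref{SL}) and (\ref{lift}), is stationary among all rigid motions. Now $\p_\tau+V$ is a symmetry of (\ref{action}), so the Euler--Lagrange expression of a rigid motion is invariant under its flow. This expression pairs to zero with all invariant variations, and these are arbitrary on the slice $\tau=0$. Therefore it vanishes, and all eleven-dimensional equations of motion hold.

As for the charges, (\ref{local}) holds for all $\nu$ and is an equality at one value. Its derivative with respect to $\nu$ must vanish there, which gives $sP\cdot V_y=cT\,\Omega_{12}$. Hence
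\begin{equation}\label{charges}
Q=\frac cs\,TZ,\qquad H=\frac1s\,TZ,\qquad H=\sqrt{Q^2+T^2Z^2}.
\end{equation}

\section{Giant magnon solutions}

\subsection{First type of embedding: dyonic cylinders}

Let $0<p<2\pi$ and $m\in\mathbb{R}$, and put
\begin{equation}
\kappa e^{i\delta}=\cos\frac p2+im\sin\frac p2,\qquad D=1+\kappa\cosh\zeta,
\end{equation}
with $\kappa>0$. We exclude $(p,m)=(\pi,0)$, where the surface below splits into two discs. For $\zeta\in\mathbb{R}$ and $\sigma\sim\sigma+2\pi$, consider
\begin{align}
z_1&=\sqrt{\frac\kappa D}\,\cosh\left(\frac\zeta2+\frac{ip}4-\frac{i\delta}2\right)e^{i(\tau+\sigma)},\nonumber\\
z_2&=\sqrt{\frac\kappa D}\,\cosh\left(\frac\zeta2+\frac{ip}4+\frac{i\delta}2\right)e^{i(\tau-\sigma)},\label{cyl}\\
z_3&=\frac{\sin(p/2)}{\sqrt D}\exp\left[ic\left(\tau-m\sigma-\frac\zeta2\cot\frac p2\right)\right],\qquad z_4=0,\quad\rho=0 .\nonumber
\end{align}
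It is single valued when $n=-cm$ is an integer. The addition formulae for $\cosh$ give, at $\tau=0$,
\begin{gather}
1-|z|^2=Y=\frac{\sin^2(p/2)}{D},\qquad |z_1|^2-|z_2|^2=mY,\nonumber\\
2z_1z_2=\cos\frac p2+ix,\qquad x=\frac{\kappa\sin(p/2)\sinh\zeta}{D},\label{level}\\
\frac AY=m\,d\sigma+\frac12\cot\frac p2\,d\zeta,\qquad \Omega=\frac12\,dx\wedge d\sigma .\nonumber
\end{gather}
Since $dx/d\zeta=\kappa\sin(p/2)(\kappa+\cosh\zeta)/D^2>0$, equations (\ref{SL}) and (\ref{lift}) are satisfied.

The edges $\zeta\to\pm\infty$ are the Legendrian great circles $|z_1|=|z_2|$, $2z_1z_2=e^{\pm ip/2}$. The energy density tends to a positive constant there, so $E$ is infinite. From (\ref{level}) we get $Z=2\pi\sin(p/2)$, and therefore
\begin{equation}\label{disp1}
E-\frac{J_1+J_2}2=\frac12\sqrt{Q^2+(2\pi T)^2\sin^2\frac p2}.
\end{equation}
Any $Q\ne0$ and any integer $n$ can be prescribed, by choosing $c=Q/H$ and $m=-n/c$. For $Q=0$, the parameter $m$ is a free modulus.

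Let us show that, for $Q\ne0$, there are no other giant magnons with these oriented edges, apart from $U(2)$ rotations of $y$. We do not assume any symmetry. Let $K=(iz_1,-iz_2)$ and $\mu=(|z_1|^2-|z_2|^2)/Y$, so that
\[
\iota_K\Omega=i\,d(z_1z_2),\qquad \iota_K\,d(A/Y)=-d\mu .
\]
On a surface obeying (\ref{SL}) we can write $K=a+ib$ with $a$ and $b$ tangent to it. The two identities then give $d\Re(z_1z_2)=\iota_b\Omega$ and $d\mu=(2/Y)\,h_0(b,\cdot)$. By (\ref{gram}), $\Omega$ is $\sqrt Y$ times the area form of $h_0$. With the Hodge star of $h_0$, it follows that
\begin{equation}
d\Re(z_1z_2)=\tfrac12Y^{3/2}*d\mu,\qquad d\left(Y^{-3/2}*d\Re(z_1z_2)\right)=0 .
\end{equation}
The second equation is elliptic, and $\Re(z_1z_2)=\frac12\cos(p/2)$ on both edges. By the maximum principle $\Re(z_1z_2)$ is constant, and so $\mu$ equals a constant $m$.

For each value of $x=\Im(2z_1z_2)$, the equation $(1-Y)^2-m^2Y^2=\cos^2(p/2)+x^2$ has at most one root in the allowed range $0<Y\le1/(1+|m|)$. The common level set of $\Re(z_1z_2)$ and $\mu$ is therefore the cylinder (\ref{level}). The surface covers this cylinder, and the degree is one because the two values of $Z$ agree. Finally, (\ref{lift}) determines $y$. (The description of symmetric special Lagrangians as such level sets is modelled on the flat space examples of \cite{HL}.)

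\subsection{Second type of embedding: ruled strips}

Now we turn to $Q=0$ and membranes in $\mathbb{R}\times S^3$. For $z\in S^3$ write $\tilde z=(-\bar z_2,\bar z_1)$. Any closed Legendrian curve $\Gamma(\ell)$, parameterized by arc length, satisfies
\begin{equation}
\Gamma'=ie^{-ip(\ell)/2}\,\tilde\Gamma,\qquad \tilde\Gamma'=ie^{ip(\ell)/2}\,\Gamma
\end{equation}
for some function $p(\ell)$. Assume that $0<p(\ell)<2\pi$. This is an open condition. After a phase rotation, it holds for all the curves (\ref{curve}) below with $g$ small in $C^2$, so the family contains an arbitrary function. Consider
\begin{equation}\label{strip}
z=e^{i\tau}\left[\cos\eta\;\Gamma(\ell)+i\sin\eta\;\tilde\Gamma(\ell)\right],\qquad y=0,\quad\rho=0,\qquad 0\le\eta\le\frac\pi2 .
\end{equation}
Using $\Gamma_1\tilde\Gamma_2-\Gamma_2\tilde\Gamma_1=1$, one obtains at $\tau=0$
\begin{equation}
\Omega=\sin2\eta\,\sin\frac{p(\ell)}2\;d\ell\wedge d\eta,\qquad \bG=\sin^2\frac{p(\ell)}2 .
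\end{equation}
Hence (\ref{BPS0}) holds, and (\ref{strip}) is an exact solution. Its edges are the Legendrian curves $\Gamma$ and $i\tilde\Gamma$, with local momenta $p(\ell)$ and $2\pi-p(\ell)$. The energy density $\mathcal E=T\sin(p/2)/\sin2\eta$ is not integrable at either edge, while
\begin{equation}\label{disp2}
E-\frac{J_1+J_2}2=\frac T2\oint_\Gamma d\ell\,\sin\frac{p(\ell)}2 .
\end{equation}
Thus the membrane is a continuous family of string magnons, each with its own momentum.

By (\ref{onsphere}), the reduced action for $y\equiv0$ is the sub-Riemannian area on $S^3$. It is known that the stationary surfaces of this functional are ruled by Legendrian great circles \cite{CHMY,HR}. What is added here is their interpretation as membranes, together with the relation (\ref{disp2}).

\subsection{Third type of embedding: dyonic discs with arbitrary edge}

Every Legendrian great circle is $U(2)$-equivalent to the real one, $e_r=(\cos\vartheta,\sin\vartheta)$. With $e_\vartheta=\p_\vartheta e_r$, the Legendrian curves close to it are
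\begin{equation}\label{curve}
\Gamma_g=\frac{(1+2ig)\,e_r+ig'\,e_\vartheta}{\sqrt{1+4g^2+g'^2}},
\end{equation}
where $g(\vartheta)$ is an arbitrary small periodic function. In the Appendix we prove the following statement. \emph{There is $\varepsilon>0$ such that, for every $g$ with $\|g\|_{C^3}<\varepsilon$ and every real $Q$, there is a giant magnon of charge $Q$ which is a smooth embedded disc with edge $\Gamma_g$.} It has the form
\begin{equation}\label{disc}
(z_1,z_2,z_3,z_4)=\frac{\left(w_1e^{i\tau},\,w_2e^{i\tau},\,e^{ic(\tau-f)},\,0\right)}{\sqrt{1+|w|^2}},\qquad
\begin{aligned}w&=q+i\nabla u(q),\\ f&=q\cdot\nabla u-2u,\end{aligned}
\end{equation}
where $q\in\mathbb{R}^2$ and the function $u$ does not depend on $Q$. For $g=0$ one has $u=0$ and $Z=\pi$. A generic $\Gamma_g$ has no continuous symmetry, so these membranes are not lifts of strings. For each such edge and each $Q$, the right hand side of (\ref{main}) is the exact minimum of the left hand side.

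\section{Comparison with strings and earlier membranes}

We begin with type IIA strings on $AdS_4\times CP^3$. In our coordinates the ABJM circle acts on $(z_1,z_2,z_3,z_4)$ with charges $(1,-1,1,-1)$. For the quotient by its subgroup $\mathbb Z_k$, one has $T=\sqrt{2Nk}/\pi$ and $\lambda=N/k$ \cite{ABJM,GKT}. The solution (\ref{cyl}) descends to $S^7/\mathbb Z_k$ if $n\equiv1$ mod $k$, and its charges are then divided by $k$. Relation (\ref{disp1}) becomes
\begin{equation}\label{abjm}
E-\frac{J_1+J_2}2=\sqrt{\frac{Q^2}4+2\lambda\sin^2\frac p2}.
\end{equation}
For $n=1$ the membrane is invariant under the whole circle and reduces to a dyonic string in $CP^2$. In this case (\ref{abjm}) is the known result of \cite{AAS,HoM}. In the same way, (\ref{strip}) with constant $p$ reduces to the $CP^1$ magnon of \cite{GGY}. These two cases are not new, and they check the normalization of (\ref{main}).

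The other values of $n$ have no description as perturbative strings. The momentum density is orthogonal to the $\sigma$ direction, so $J_1-J_2=-nQ$. The D0-brane number is therefore
\begin{equation}
\frac{J_1-J_2+J_3-J_4}{k}=\frac{1-n}{k}\,Q .
\end{equation}
Thus a classical magnon can carry any integer number of units of D0 charge per unit of $Q$, with no change in its dispersion relation.

Next we compare with (\ref{BRrel}). In \cite{BR} the sphere metric contains
\[
\sin^2\psi\,(d\theta^2+\cos^2\theta\,d\varphi_2^2+\sin^2\theta\,d\varphi_3^2),
\]
and the ansatz is $\theta=\theta_0$, $\psi=\psi(\xi^2)$, $\varphi_2=\Lambda_0^3\xi^0$, $\varphi_3=\Lambda_i^4\xi^i$. Varying $\theta$ in the gauge fixed Lagrangian $G_{00}-(2\lambda^0T_2)^2\det G_{ij}$ used there, we obtain
\begin{equation}
\sin2\theta_0\,\sin^2\psi\left[(\Lambda_0^3)^2+\left(2\lambda^0T_2L\Lambda_1^4\,\psi'\right)^2\right]=0 .
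\end{equation}
This allows only $\theta_0=0$, where the membrane collapses, or $\theta_0=\pi/2$, where $J_2=0$. So that ansatz does not realize (\ref{BRrel}). Our relation (\ref{disp1}) has the same coefficient $2\pi T$, but $\theta_0$ is replaced by $p/2$ and the factor $1/\cos\theta_0$ is absent.

A similar remark applies to the magnon (4.13) of \cite{AB}, which wraps a static circle of fixed radius $r_0>0$. Far from its core the tension terms in the equations of motion tend to zero. The rotating coordinates then require the Lagrange multiplier of the sphere constraint to approach a nonzero constant, whereas the coordinates of the static circle require it to approach zero.

\section{Concluding remarks}

We have shown that the magnon dispersion relation on $AdS_4\times S^7$ is the equality case of a bound valid for all classical membranes with the given edges. The chord of \cite{HM} is replaced by a special Lagrangian surface in the four-dimensional ball, and its length by the integral of $dz_1\wedge dz_2$. One and the same surface describes the magnons of every charge $Q$ allowed by its periods. As for strings, a single magnon is not a closed object, since a closed membrane has total $Z=0$.

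Several questions remain open. We proved the existence of discs only near a great circle, and we did not classify neutral magnons that leave $\rho=0$. The bound has the form expected from the centrally extended $su(2|2)$ algebra \cite{Beisert,GGY}, but our derivation is bosonic and we have not counted the preserved supersymmetries. It would also be interesting to quantize the families of Section 3, and to identify the ABJM operators dual to the magnons with D0 charge.

\appendix
\section{Existence of magnons with prescribed edge}

\subsection{Reduction to one equation}

Put $w=z/\sqrt Y$, so that $Y=1/(1+|w|^2)$ and $A/Y=\Im(\bar w\cdot dw)$. On a graph $w=q+i\nabla u$ we have $A/Y=df$, with $f$ as in (\ref{disc}). Thus the first equation of (\ref{SL}) holds identically, and (\ref{lift}) is solved by $\chi=-cf$.

Let $U=(\p_i\p_ju)$ and $M=1+iU$. Then $\nabla f=Uq-\nabla u$, which implies
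\[
\Re(M\bar w)=M\bar w-i\nabla f,\qquad M^{-1}w=q-iM^{-1}\nabla f .
\]
The Jacobian matrix of $z(q)$ is $\sqrt Y\,[M-Y\,w\otimes\Re(M\bar w)]$. Its determinant is therefore $Y\det M\,[1-Y\Re(M\bar w)\cdot M^{-1}w]$, and we find
\begin{equation}\label{Dop}
\Omega=Y^2\mathcal D\;dq_1\wedge dq_2,\qquad \mathcal D=(1+i\,q\cdot\nabla f)\det M+\nabla f\cdot(\operatorname{adj}M)\nabla f .
\end{equation}
Allowing for a constant phase $\alpha=\arg Z$, we have to solve
\begin{equation}\label{pde}
\Im\left(e^{-i\alpha}\mathcal D\right)=0,\qquad \Re\left(e^{-i\alpha}\mathcal D\right)>0 .
\end{equation}

Let $(r,\vartheta)$ be polar coordinates for $q$. The cone over a Legendrian curve that is $C^2$-close to the real circle is a graph $\Im w=b(q)$, with $b$ homogeneous of degree one. The Legendrian condition $q\cdot db=b\cdot dq$ says that $b=\nabla(\frac12q\cdot b)$. Hence $b=\nabla(r^2g(\vartheta))$ with $g$ small in $C^3$, which gives (\ref{curve}). We look for a solution in the form
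\begin{equation}
u=u_g+F,\qquad u_g=\phi(r)\,r^2g(\vartheta),
\end{equation}
where $\phi$ is a fixed smooth function, equal to $0$ near $r=0$ and to $1$ for $r\ge1$.

\subsection{Solution of the boundary problem}

We measure all norms with the hyperbolic metric
\[
\gamma_{ij}=\delta_{ij}-\frac{q_iq_j}{1+r^2},
\]
whose Christoffel symbols are $-q_k\gamma_{ij}$. Let $\mathcal B$ be the Banach algebra of bounded functions that are uniformly H\"older continuous with exponent $1/2$. Let $\mathcal X$ be the Banach space of functions $F$ with $F(0)=0$, for which $dF$ and $\nabla^\gamma dF$ are bounded and uniformly H\"older with the same exponent.

The vector fields $\p_1$, $\p_2$ and $q=q_i\p_i$ have length at most one. Their covariant derivatives are bounded, since
\[
\nabla^\gamma_a\p_j=-\gamma(a,\p_j)\,q,\qquad \nabla^\gamma_aq=a-\gamma(a,q)\,q .
\]
For any two of these fields,
\[
a_ib_j\,\p_i\p_jF=(\nabla^\gamma dF)(a,b)-\gamma(a,b)\,dF(q).
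\]
It follows that the contributions of $F$ to the components of $U$ and $\nabla f$, and to $q\cdot\nabla f$, are bounded linear maps $\mathcal X\to\mathcal B$. The contributions of $u_g$ are bounded linear maps $C^3\to\mathcal B$, because for $r\ge1$ its $f$ vanishes and its Hessian depends only on $\vartheta$. By (\ref{Dop}), $\mathcal D$ is a polynomial in these quantities. Hence
\[
\Phi(g,F,\alpha)=\Im\left(e^{-i\alpha}\mathcal D\right)
\]
is a smooth map $C^3\times\mathcal X\times\mathbb{R}\to\mathcal B$ that vanishes at the origin. Its derivative there with respect to $(F,\alpha)$ is $\mathcal LF-\alpha$, where
\begin{equation}
\mathcal L=(1+r^2)\p_r^2+\left(\frac1r-r\right)\p_r+\frac1{r^2}\p_\vartheta^2=\Delta_\gamma-3\,q\cdot\nabla .
\end{equation}

To invert this derivative, we set $r=\cot\psi$ and obtain
\begin{equation}
\mathcal L=\sin^2\psi\left[\p_\psi^2+(3\cot\psi-\tan\psi)\,\p_\psi+\frac{1}{\cos^2\psi}\,\p_\vartheta^2\right].
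\end{equation}
The bracket is the Laplacian $\Delta_5$ on $SO(4)$-invariant functions on an auxiliary five-sphere with metric $d\psi^2+\cos^2\psi\,d\vartheta^2+\sin^2\psi\,d\Omega_3^2$. Moreover, $|dF|_\gamma=\sin\psi\,|dF|_{S^5}$. Given $j\in\mathcal B$, the equation $\mathcal LF-\alpha=j$ becomes
\begin{equation}
\Delta_5F=\frac{j+\alpha}{\sin^2\psi}.
\end{equation}
The right hand side is integrable on $S^5$. We fix $\alpha$ by requiring its integral to vanish, which gives $|\alpha|\le\sup|j|$. We then define $F$ by the Green function of $S^5$, adding a constant so that $F$ vanishes at $q=0$.

The gradient of the Green function is bounded by a constant times the inverse fourth power of the distance \cite{Aubin}. Consider a ball of radius $R$ centred at a point with coordinate $\psi$. Its volume with the weight $1/\sin^2\psi$ is $O(R^5/\psi^2)$ for $R<\psi/2$, and $O(R^3)$ for all $R$. Summing over dyadic shells, we get
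\begin{equation}
|dF|_{S^5}\le\text{const}\cdot\sup|j|\,\Bigg(\sum_{R=2^{-l}<\psi/2}\frac R{\psi^2}+\sum_{R=2^{-l}\ge\psi/2}\frac1R\Bigg)\le\text{const}\cdot\frac{\sup|j|}{\psi}.
\end{equation}
Thus $|dF|_\gamma$ is bounded by a constant times $\sup|j|$. The coefficients of $\mathcal L$ and their derivatives are uniformly bounded on hyperbolic unit balls. We apply the interior Schauder estimate \cite{GT} on each such ball to $F$ minus its value at the centre. This gives $\|F\|_{\mathcal X}\le\text{const}\cdot\|j\|_{\mathcal B}$, so the derivative is surjective.

It is also injective. If $F\in\mathcal X$ and $\mathcal LF=\alpha$, then $|dF|_{S^5}=O(1/\psi)$ and $F=O(|\ln\psi|)$ as $\psi\to0$. Integrate $\Delta_5F$ over the region $\psi>\epsilon$. The boundary term is $O(\epsilon^2)$, so $\alpha=0$. Next integrate $F\Delta_5F$ over the same region. The boundary term is $O(\epsilon^2|\ln\epsilon|)$, so $dF=0$, and hence $F=0$.

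The implicit function theorem now gives, for every $g$ small in $C^3$, a unique small pair $(F,\alpha)$ with $\Phi=0$. For this pair $\mathcal D$ is uniformly close to $1$, so the inequality in (\ref{pde}) holds. The symbol of the linearized equation is close to that of $\Delta_\gamma$, and $u$ is smooth by elliptic regularity \cite{GT}.

Finally, $\p_iF$ and $U$ are bounded. As $r\to\infty$, the curves $z(r,\cdot)$ therefore converge uniformly to $\Gamma_g$, with $\p_\vartheta z$ bounded, as required in Section 2. The surface is an embedded disc, because it is a graph in the coordinates $w$. The form $A/Y=df$ has no periods, so the lift (\ref{disc}) exists for every $c\in(-1,1)$. By (\ref{charges}), $Q=T|Z|\,c/s$ then takes every real value. This proves the statement of Section 3.3.

\end{document}
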